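\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\def\ep{\varepsilon}
\def\p{\partial}
\def\Op{\Omega_p}
\def\RR{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{Role of saturation for non-ideal electrolytes in porous media:
a short existence proof for the MSA Poisson-Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper is concerned with the equilibrium of an $N$-component electrolyte
in a charged porous medium, when non-ideality is described by the mean
spherical approximation (MSA). Allaire, Brizzi, Dufr\^eche, Mikeli\'c and
Piatnitski proved that the corresponding Poisson-Boltzmann equation has a
bounded solution if the characteristic packing fraction is small enough.
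Their proof combines a truncation with an invariant region estimate. We give
a short proof which needs neither. The hard sphere term makes the charge
density a bounded function of the potential, with explicit limits at
infinity, and the energy can therefore be minimized as it stands. The
argument also yields an explicit smallness threshold. This threshold is
optimal for two species and for ions of equal diameters. In the latter case
we show that the solution is unique.
\end{abstract}

\end{frontmatter}

\section{Introduction}

When an electrolyte fills a porous solid with charged walls, its ions gather
in an {\bf electric double layer}. At rest, this layer is governed by a
Poisson-Boltzmann equation. Its solution is the state around which the
transport equations are linearized and then upscaled, so its existence is
the first question to settle. For an {\bf ideal} electrolyte the equation is
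monotone and well understood (see e.g.\ \cite{ADMP}). At higher
concentrations, screening and the size of the ions must be included.

We consider the model of Allaire, Brizzi, Dufr\^eche, Mikeli\'c and
Piatnitski \cite{ABDMP}. There are $N$ species, with concentrations $n_j$,
diameters $\sigma_j>0$ and valencies
\begin{equation}\label{valence}
z_1<z_2<\dots<z_N,\qquad z_1<0<z_N .
\end{equation}
In SI units, the potential $\Psi$ satisfies
$\mathcal E\Delta\Psi=-e\sum_j z_jn_j$ in the pores and
$\mathcal E\nabla\Psi\cdot\nu=-\Sigma$ on the walls. Here $\mathcal E$ is the
permittivity, $e$ the elementary charge, $\nu$ the normal pointing out of the
fluid and $\Sigma$ the given surface charge. The {\bf mean spherical
approximation (MSA)} prescribes the activity coefficients $\gamma_j$ by
\[
\ln\gamma_j=p(\xi)-\frac{L_B\Gamma z_j^2}{1+\Gamma\sigma_j},\quad
\Gamma^2=\pi L_B\sum_{k=1}^N\frac{n_kz_k^2}{(1+\Gamma\sigma_k)^2},\quad
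\xi=\frac\pi6\sum_{k=1}^Nn_k\sigma_k^3 ,
\]
where $L_B$ is the Bjerrum length, $\Gamma>0$ the screening parameter and
$\xi\in[0,1)$ the packing fraction. The hard sphere term is
\begin{equation}\label{p}
p(\xi)=\xi\,\frac{8-9\xi+3\xi^2}{(1-\xi)^3},\qquad\mbox{so that}\qquad
p'(\xi)=\frac{8-2\xi}{(1-\xi)^4}>0 .
\end{equation}

The main existence theorem of \cite{ABDMP} (Theorem 2, restated as Theorem 24,
in the arXiv version) provides a bounded equilibrium potential when the ions
are not too small and the characteristic packing fraction $\xi_c$ is small
enough. There the nonlinearity is regarded as exponentially growing, and it is
cut off at the level $\ln(1/\xi_c)$. The cut-off is then shown to be inactive
by means of bounds on $\xi$ which are uniform in $\xi_c$, an auxiliary Neumann
problem and an asymptotic comparison argument. We know of no other proof of
this theorem. Earlier, Ern, Joubaud and Leli\`evre \cite{EJL} had obtained
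existence and uniqueness by a saddle point method, for two species with
prescribed mean concentrations and a linearized hard sphere term.

Our goal is to show that the cut-off, and all the work of removing it, can be
dispensed with. Since $\xi<1$, the concentrations are bounded whatever the
potential. As $\Psi\to\pm\infty$, a single species fills the available
volume, so the charge density has two finite limits of opposite signs. The
energy is coercive as soon as the wall charge per unit pore volume lies
between these limits.

Both ingredients have a history. {\bf Saturation} of the charge density is
familiar in steric models: see Borukhov, Andelman and Orland \cite{BAO} for
the lattice gas, and Maggs and Podgornik \cite{MP} for Carnahan-Starling hard
spheres. The solvability condition is of the type introduced by Landesman and
Lazer \cite{LL}, whose variational treatment goes back to Ahmad, Lazer and
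Paul \cite{ALP}. A similar condition appears for another steric model in Lyu
and Lin \cite[Theorem 1.2]{LyuLin}. Our contribution is to observe that the
MSA problem belongs to this class. No result of \cite{ABDMP} is used. The
homogenization of the linearized equations, which is the second subject of
that paper, is not revisited.

Section \ref{sec2} fixes the scaling and the geometry. Section \ref{sec3}
states the equilibrium problem and the existence theorem, which is proved in
Section \ref{sec4}. Section \ref{sec5}, which is not needed for that proof,
discusses optimality and uniqueness.

\section{Non-dimensional form}\label{sec2}

We keep the scaling of \cite{ABDMP}. Lengths in the pore space are measured
in units of the pore size $\ell$, and the potential in units of $k_BT/e$.
Concentrations, surface charge and screening parameter are divided by
characteristic values $n_c$, $\Sigma_c$ and $\Gamma_c=\sqrt{\pi L_Bn_c}$.
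We write $\Sigma^*=\Sigma/\Sigma_c$ and keep the names $\Psi,n_j,\Gamma$ for
the rescaled unknowns. With a characteristic diameter $\sigma_c$, we set
\[
\beta=\frac{e^2n_c\ell^2}{\mathcal Ek_BT},\quad
N_\sigma=\frac{e\Sigma_c\ell}{\mathcal Ek_BT},\quad
\xi_c=\frac\pi6n_c\sigma_c^3,\quad
v_j=\xi_c\Big(\frac{\sigma_j}{\sigma_c}\Big)^3 .
\]
From now on these are simply positive parameters.

The pore space $\Op$ is a connected open subset of a box in $\RR^d$, $d=2,3$,
whose opposite faces are identified. Its solid boundary $\p\Op$ is smooth
(Lipschitz is enough). We denote by $H^1_\#(\Op)$ the space of periodic $H^1$
functions, and by $\langle\psi\rangle$ the mean of $\psi$ over $\Op$.

This covers an $\ep$-periodic porous medium $\Omega^\ep$, made of whole cells
and generated by a unit cell with fluid part $Y_F$ and interface $S$. Indeed,
the equations on $\Omega^\ep$ contain $\ep^2\Delta$ and $\ep\nabla$, and they
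take the form given below on $\Op=\ep^{-1}\Omega^\ep$.

\section{Equilibrium solution}\label{sec3}

At equilibrium each product $n_j\gamma_je^{z_j\Psi}$ equals a constant
$a_j>0$, denoted by $n_j^0(\infty)\gamma_j^0(\infty)$ in \cite{ABDMP}. With
the abbreviations
\[
x_j=\Gamma\,\Gamma_c\sigma_j,\qquad b_j=L_Bz_j^2/\sigma_j ,
\]
the unknowns $n_j>0$, $\Gamma>0$ and $\xi\in(0,1)$ are tied to $\Psi$ by the
algebraic system
\begin{equation}\label{alg}
\begin{gathered}
n_j=a_j\exp\Big\{-z_j\Psi+\frac{b_jx_j}{1+x_j}-p(\xi)\Big\},\\
\Gamma^2=\sum_{j=1}^N\frac{z_j^2n_j}{(1+x_j)^2},\qquad
\xi=\sum_{j=1}^Nv_jn_j .
\end{gathered}
\end{equation}
As in \cite{ABDMP}, the ions are assumed to be not too small:
\begin{equation}\label{size}
b_j<6+4\sqrt2\qquad\mbox{for } j=1,\dots,N .
\end{equation}
Then (\ref{alg}) determines the charge density
$\rho(\Psi)=\sum_jz_jn_j(\Psi)$, as Lemma \ref{lem.alg} will show. The
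{\bf MSA Poisson-Boltzmann equation} is
\begin{equation}\label{PB}
-\Delta\Psi=\beta\rho(\Psi)\ \mbox{ in }\Op,\qquad
\nabla\Psi\cdot\nu=-N_\sigma\Sigma^*\ \mbox{ on }\p\Op,\qquad
\Psi\mbox{ periodic}.
\end{equation}
A solution is a function $\Psi\in H^1_\#(\Op)$ such that, for all
$\varphi\in H^1_\#(\Op)$,
\begin{equation}\label{weak}
\int_{\Op}\nabla\Psi\cdot\nabla\varphi\,dx
=\beta\int_{\Op}\rho(\Psi)\varphi\,dx
-N_\sigma\int_{\p\Op}\Sigma^*\varphi\,dS .
\end{equation}
The wall charge per unit pore volume is measured by
\[
\overline\sigma=\frac{N_\sigma}{|\Op|}\int_{\p\Op}\Sigma^*\,dS .
\]

\begin{theorem}\label{thm.main}
Assume (\ref{valence}) and (\ref{size}), and let $\Sigma^*\in L^\infty(\p\Op)$.
If
\begin{equation}\label{cond}
\beta\,\frac{z_1}{v_1}<\overline\sigma<\beta\,\frac{z_N}{v_N},
\end{equation}
then (\ref{PB}) has a solution $\Psi\in H^1_\#(\Op)\cap L^\infty(\Op)$, and
the concentrations satisfy $c\le n_j<1/v_j$ in $\Op$ for some $c>0$.
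In particular, this holds whenever
\begin{equation}\label{xicr}
0<\xi_c<\xi^{\rm cr}:=\frac{\beta}{|\overline\sigma|}
\min\Big\{|z_1|\Big(\frac{\sigma_c}{\sigma_1}\Big)^3,\
z_N\Big(\frac{\sigma_c}{\sigma_N}\Big)^3\Big\},
\end{equation}
with $\xi^{\rm cr}=+\infty$ if $\overline\sigma=0$.
\end{theorem}

The last assertion is the theorem of \cite{ABDMP}, with an explicit
threshold. This threshold involves neither the $a_j$ nor $\Gamma_c$. Hence
their dependence on $\xi_c$ is irrelevant, and bulk electroneutrality is not
required.

\section{Existence of solutions}\label{sec4}

The proof of Theorem \ref{thm.main} has two steps. We first solve the
algebraic system and find the limits of $\rho$ at infinity. We then minimize
the energy.

In the first step, the screening equation is used to compute $e^{p(\xi)}$.
This makes $n_j$ and $\xi$ explicit in $(\Psi,\Gamma)$ and leaves a single
scalar equation. The elementary inequality which brings in (\ref{size}) is
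the one found in \cite[Lemma 18]{ABDMP}.

\begin{lemma}\label{lem.alg}
For each $\Psi\in\RR$, system (\ref{alg}) has exactly one solution, which
depends smoothly on $\Psi$. The function $\rho$ is bounded on $\RR$, and
\begin{equation}\label{limits}
\lim_{\Psi\to+\infty}\rho(\Psi)=\frac{z_1}{v_1},\qquad
\lim_{\Psi\to-\infty}\rho(\Psi)=\frac{z_N}{v_N}.
\end{equation}
\end{lemma}

\begin{proof}
Define the following functions of $\Psi\in\RR$ and $\Gamma>0$:
\[
m_j=a_j\exp\Big\{-z_j\Psi+\frac{b_jx_j}{1+x_j}\Big\},\quad
A=\sum_{j=1}^Nv_jm_j,\quad
B=\sum_{j=1}^N\frac{z_j^2m_j}{\Gamma^2(1+x_j)^2}.
\]
System (\ref{alg}) says that $n_j=m_je^{-p(\xi)}$, $B=e^{p(\xi)}$ and
$A=\xi e^{p(\xi)}$. Equivalently, $n_j=m_j/B$, $\xi=A/B<1$ and
\[
H:=p(A/B)-\ln B=0 .
\]
Fix $\Psi$. Each $m_j$ is nondecreasing in $\Gamma$, and
\begin{equation}\label{mj}
a_je^{-z_j\Psi}\le m_j\le e^{b_j}a_je^{-z_j\Psi}.
\end{equation}
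Moreover, by (\ref{size}) and the inequality $4x+2/x\ge4\sqrt2$,
\[
\Gamma\frac{\p}{\p\Gamma}\ln\frac{m_j}{\Gamma^2(1+x_j)^2}
=\frac{x_j}{(1+x_j)^2}\Big(b_j-6-4x_j-\frac2{x_j}\Big)<0 .
\]
Thus $\p_\Gamma B<0$. As $\Gamma$ runs over $(0,\infty)$, it follows from
(\ref{mj}) that $B$ decreases from $+\infty$ to $0$ and $A/B$ increases from
$0$ to $+\infty$. On the interval where $A/B<1$ we therefore have
$\p_\Gamma H>0$, and $H$ goes from $-\infty$ to $+\infty$ by (\ref{p}). So $H$
has exactly one zero, which is smooth in $\Psi$ by the implicit function
theorem.

Since $v_jn_j<\xi<1$, the function $\rho$ is bounded. Let $\Psi\to+\infty$.
By (\ref{mj}), $\xi e^{p(\xi)}=A\ge v_1a_1e^{-z_1\Psi}\to+\infty$, which
forces $\xi\to1$. For $j>1$, (\ref{mj}) also gives
$n_j/n_1=m_j/m_1\to0$, hence $n_j\to0$. Consequently $v_1n_1\to1$ and
$\rho\to z_1/v_1$. When $\Psi\to-\infty$, species $N$ takes the place of
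species $1$.
\end{proof}

The second step uses a classical fact about the \emph{linear} Neumann problem
(see e.g.\ \cite{Nittka}), which \cite{ABDMP} also needs for its auxiliary
problem. For completeness we recall its proof, by Stampacchia's method
\cite{Stampacchia}.

\begin{lemma}\label{lem.lin}
If $u\in H^1_\#(\Op)$ is a weak solution of $-\Delta u=f$ in $\Op$,
$\nabla u\cdot\nu=h$ on $\p\Op$, with $f$ and $h$ bounded, then $u$ is bounded.
\end{lemma}

\begin{proof}
Let $w=(u-k)^+$ and $\mu(k)=|\{u>k\}|$, with $k$ so large that
$\mu\le|\Op|/2$. The Sobolev-Poincar\'e and trace inequalities in $W^{1,1}$
give $\|w\|_{L^{d/(d-1)}(\Op)}+\|w\|_{L^1(\p\Op)}\le C\|\nabla w\|_{L^1}$,
with $C$ independent of $k$. Testing with $w$, we get
$\|\nabla w\|_{L^1}^2\le\mu\|\nabla w\|_{L^2}^2\le C\mu\|\nabla w\|_{L^1}$.
By H\"older's inequality, $y(k)=\int_{\Op}w\,dx\le C\mu^{1+1/d}$. As
$y'=-\mu$ a.e., this means $(y^{1/(d+1)})'\le-c<0$ as long as $y>0$. Hence $y$
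vanishes at a finite level $k$. The same applies to $-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $G(t)=\int_0^t\big(\overline\sigma-\beta\rho(s)\big)\,ds$. By Lemma
\ref{lem.alg} and (\ref{cond}), $G'$ is continuous and bounded, with a
positive limit at $+\infty$ and a negative limit at $-\infty$. Therefore
$G(t)\ge\delta|t|-C$ for some $\delta>0$. On $H^1_\#(\Op)$ consider the energy
\[
J(\psi)=\frac12\int_{\Op}|\nabla\psi|^2\,dx+\int_{\Op}G(\psi)\,dx
+N_\sigma\int_{\p\Op}\Sigma^*\big(\psi-\langle\psi\rangle\big)\,dS .
\]
By the trace and Poincar\'e-Wirtinger inequalities, the last term is at most
$C\|\nabla\psi\|_{L^2}$ in absolute value. Thus
\[
J(\psi)\ge\frac14\|\nabla\psi\|_{L^2}^2+\delta\|\psi\|_{L^1}-C ,
\]
and minimizing sequences are bounded in $H^1$. Since $G$ is Lipschitz and
$H^1$ embeds compactly in $L^1$, the functional $J$ is weakly lower
semicontinuous. So it has a minimizer $\Psi$.

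As $G'$ is bounded and continuous, we may differentiate $J(\Psi+t\varphi)$ at
$t=0$. The two terms $\pm\overline\sigma\int_{\Op}\varphi\,dx$ cancel, and we
obtain (\ref{weak}). The data $\beta\rho(\Psi)$ and $N_\sigma\Sigma^*$ are
bounded, so $\Psi$ is bounded by Lemma \ref{lem.lin}. Each $n_j$ is a positive
continuous function of $\Psi$, hence is bounded below by a positive constant,
and $n_j<1/v_j$ because $\xi<1$. Finally, (\ref{xicr}) implies (\ref{cond}) by
the definition of $v_j$.
\end{proof}

\begin{remark}
The result is uniform in $\ep$. For $\Op=\ep^{-1}\Omega^\ep$ we have
$|\overline\sigma|\le N_\sigma\|\Sigma^*\|_{L^\infty}|S|/|Y_F|$, so
$\xi^{\rm cr}$ is bounded below independently of $\ep$. If the surface charge
is $\ep$-periodic, as in \cite{ABDMP}, we apply Theorem \ref{thm.main} with
$\Op=Y_F$ and call the solution $\Psi^0$. Then $\Psi^0(x/\ep)$ is a solution
on $\Omega^\ep$, and the bounds on the potential and the concentrations do not
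depend on $\ep$. These are the bounds required for homogenization.
\end{remark}

\section{Optimality and uniqueness}\label{sec5}

In SI units, and for a pore volume $V$, condition (\ref{cond}) reads
\[
\frac{e\,z_1}{\pi\sigma_1^3/6}<\frac1V\int\Sigma\,dS
<\frac{e\,z_N}{\pi\sigma_N^3/6}.
\]
The concentration $n_c$ has disappeared. The condition asks that the pores
have room for enough counterions to neutralize the walls. Some restriction of
this kind is unavoidable.

\begin{proposition}\label{prop.sharp}
Assume (\ref{valence}), (\ref{size}) and $\Sigma^*\in L^\infty(\p\Op)$.
\begin{enumerate}
\item[(i)] If $N=2$, or if all diameters are equal, then (\ref{PB}) has a
solution if and only if (\ref{cond}) holds.
\item[(ii)] If all diameters are equal, then $\rho$ is strictly decreasing and
(\ref{PB}) has at most one solution.
\end{enumerate}
\end{proposition}

Equal diameters are the case which is linearized and homogenized in
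\cite{ABDMP}, where uniqueness was left open. Part (ii) is a convexity
argument in the spirit of \cite{EJL}; compare also
\cite[Proposition 2.2]{LyuLin}.

\begin{proof}
(i) We have $\rho=\sum_j(z_j/v_j)\,v_jn_j$, with positive weights $v_jn_j$ of
sum less than $1$. In view of (\ref{valence}), $\rho$ lies strictly between
$\min_jz_j/v_j$ and $\max_jz_j/v_j$. In both cases considered, these two
numbers are $z_1/v_1$ and $z_N/v_N$. Taking $\varphi=1$ in (\ref{weak}) gives
$\overline\sigma=\beta\langle\rho(\Psi)\rangle$, so (\ref{cond}) is necessary.
It is sufficient by Theorem \ref{thm.main}.

(ii) Write $\sigma,x,v$ for the common values of $\sigma_j,x_j,v_j$, and let a
dot denote $d/d\Psi$. Put $I=\sum_jz_j^2n_j=\Gamma^2(1+x)^2$. Then
$\dot I/I=(6+4x+2/x)\,\dot x/(1+x)^2$, and the first equation of (\ref{alg})
gives
\begin{equation}\label{diff}
\frac{\dot n_j}{n_j}=-z_j+\lambda z_j^2\,\frac{\dot I}{I}-p'(\xi)\dot\xi,
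\qquad \lambda=\frac{L_B/\sigma}{6+4x+2/x}.
\end{equation}
By (\ref{size}), $\lambda z_j^2<1$ for every $j$. The sum
$Q=\sum_j\dot n_j^2/n_j$ is positive, since otherwise $\dot I=\dot\xi=0$ and
(\ref{diff}) would make every $z_j$ vanish. The Cauchy-Schwarz inequality
yields $\lambda\dot I^2\le Q\sum_j\lambda z_j^4n_j<QI$. Multiplying
(\ref{diff}) by $\dot n_j$ and summing, we find
\[
\dot\rho=-Q+\lambda\frac{\dot I^2}{I}-\frac{p'(\xi)}{v}\,\dot\xi^2<0 .
\]
If $\Psi_1$ and $\Psi_2$ are two solutions, (\ref{weak}) gives
\[
\int_{\Op}|\nabla(\Psi_1-\Psi_2)|^2\,dx
=\beta\int_{\Op}\big(\rho(\Psi_1)-\rho(\Psi_2)\big)(\Psi_1-\Psi_2)\,dx .
\]
The integrand on the right is negative wherever $\Psi_1\ne\Psi_2$, so
$\Psi_1=\Psi_2$ a.e.
\end{proof}

\section{Conclusion}

The hard sphere term of the MSA model bounds the charge density and fixes its
limits at infinity. Once this is noticed, the existence theorem of
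\cite{ABDMP} follows from one scalar monotone equation and the direct method
of the calculus of variations. The smallness of $\xi_c$ becomes the explicit
volume condition (\ref{cond}). For ions of unequal diameters we have not
addressed uniqueness, nor the exact solvability range when $N\ge3$.

\end{document}
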